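\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\WT}{\mathbb W}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\stem}{stem}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\cat}{{}^\frown}
\newcommand{\PK}{\mathrm{PK}(\mathrm{OD})}
\title{Short proofs for the ordinal-definable perfect set property\\
in two collapse extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Answering questions of Kanovei and Lyubetsky, Chen showed that the perfect set property for
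ordinal-definable sets of reals holds after Prikry's wide-tree collapse of $\omega_1^L$ and
fails after the L\'evy collapse of $\omega_1^L$. We give simpler proofs of both results. The
second is reduced to Zorn's lemma and a diagonalization of length $\omega$. The same argument
covers $\Coll(\omega,\kappa)$ for every infinite cardinal $\kappa$, including Cohen forcing.
\end{abstract}

\section{Introduction}

The principle $\PK$ says that each ordinal-definable $X\subseteq\omega^\omega$ either is
countable or has a nonempty perfect subset. In the second case $X$ contains a \emph{Cantor
set}, that is, a set homeomorphic to $2^\omega$. Kanovei and Lyubetsky forced $\PK$ with a
product of $\omega_2^L$ many collapses \cite[Theorem~7.9]{KL03}. They asked whether it has a
model in which one real constructs all the others, and whether the L\'evy collapse of
$\omega_1^L$ gives such a model \cite[\S7B and Remark~7.14]{KL03}. Both questions were settled
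by the following result \cite[Theorem~1.1]{Chen}.

\begin{theorem}[Chen]\label{thm:main}
For $\kappa=\omega_1^L$:
\begin{enumerate}
\item forcing over $L$ with all wide subtrees of $\kappa^{<\omega}$ makes $\PK$ true;
\item forcing over $L$ with $\Coll(\omega,\kappa)$ makes $\PK$ false.
\end{enumerate}
\end{theorem}

We give a self-contained proof. The main saving is in part~(2), where Chen uses a two-step
iteration, local isomorphisms of Boolean algebras, and a recursion of length $\omega_1$ that
keeps repairing those isomorphisms. None of these is needed here. In part~(1) we replace
Prikry's theorem on cofinal sequences by a one-tree fusion for names of reals.

We give $\kappa^\omega$ the product of the discrete topologies, with basic clopen sets
$N_s=\{h:s\subset h\}$ for $s\in\kappa^{<\omega}$. For $h\in\kappa^\omega$ let
\[
 R(h)=\{(m,n)\in\omega\times\omega:h(m)\le h(n)\},
\]
regarded as a real. The map $R$ is continuous. If $h$ is onto $\kappa$, then $h(n)$ is the
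rank of $n$ in the prewellorder $R(h)$, so $R(h)$ determines $h$. Each extension in
Theorem~\ref{thm:main} has the form $L[g]$ with $g\in\kappa^\omega$, and contains a bijection
$b:\omega\to\kappa$. It is therefore generated by a single real, namely one coding $R(b)$ and
$b^{-1}\circ g$. Following \cite{Chen}, we call $h$ a \emph{full generator} if it is generic
over $L$ for the forcing at hand and $L[h]=L[g]$.

\section{The wide-tree extension}\label{sec:wide}

Let $\kappa=\omega_1^L$. A tree is a nonempty subset of $\kappa^{<\omega}$ closed under
initial segments. Working in $L$, call a node of a tree \emph{wide} if it has $\kappa$
immediate successors in that tree. Prikry's forcing $\WT$ \cite{CKM84} is the set of trees in
which each node has a wide extension, ordered by inclusion. For $t\in p\in\WT$, the nodes of
$p$ comparable with $t$ form a condition $p\restr t$. The stem of $p$ is its longest node
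comparable with all the others, and $[p]$ is its set of branches.

Fix a $\WT$-generic filter $G$ over $L$ and put $g=\bigcup_{p\in G}\stem(p)$. By density, $g$
is an $\omega$-sequence unbounded in $\kappa$, so $\kappa$ is countable in $L[G]$. If
$q\not\subseteq p$ and $t\in q\setminus p$, then $q\restr t$ forces $\dot g\notin[p]$. It
follows that $G=\{p\in\WT:g\in[p]\}$ and $L[G]=L[g]$.

An \emph{embedding} is a map $e:\kappa^{<\omega}\to\kappa^{<\omega}$ in $L$ such that, for
each $s$, the strings $e(s\cat\xi)$ for $\xi<\kappa$ extend pairwise distinct immediate
successors of $e(s)$. For a tree $S$ let $e_*(S)$ be the closure of $e[S]$ under initial
segments, and let $T_e=e_*(\kappa^{<\omega})$. An embedding preserves longest common initial
segments. Hence, if $t\in T_e$ and $s$ is shortest with $t\subseteq e(s)$, then
\begin{equation}\label{eq:next}
 T_e\restr t=T_e\restr e(s)=e_*(\kappa^{<\omega}\restr s).
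\end{equation}
Thus $T_e$ splits only at the nodes $e(s)$, and each subtree of $T_e$ without terminal nodes
is $e_*(S)$ for exactly one tree $S$, its preimage under $e$. A node $s\in S$ has as many
immediate successors in $S$ as $e(s)$ has in $e_*(S)$. So $e_*$ is an isomorphism, lying in
$L$, from $\WT$ onto the conditions below $T_e$, and it acts on stems by $e$. Applying it to
$G$ shows that
\begin{equation}\label{eq:generator}
 \bigcup_n e(g\restr n)\ \text{ is a full generator for every embedding $e$.}
\end{equation}

Chen uses Prikry's theorem that every cofinal sequence in $L[g]$ is a full generator
\cite[Lemma~2.1]{Chen}; see also \cite{Miller09}. Its proof builds a tree of conditions and a
tree of values simultaneously. The next lemma, a standard kind of fusion with pure decision,
lets us manage with the generators in~\eqref{eq:generator}.

\begin{lemma}\label{lem:reading}
For each $x\in\omega^\omega\cap L[g]$ there is $c:\kappa^{<\omega}\to\omega$ in $L$ such that
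$x(n)=c(g\restr n)$ for all $n$.
\end{lemma}
\begin{proof}
Argue in $L$, with a name $\dot x$ for a real. Every condition $p$ has a strengthening $p'$
whose stem $u$ is wide in $p'$ and which decides $\dot x\restr(|u|+1)$. To find it, take $u$
wide in $p$. For each immediate successor $t$ of $u$ in $p$, choose a condition below
$p\restr t$ deciding $\dot x\restr(|u|+1)$. There are only countably many possible values, so
$\kappa$ of these conditions agree. Let $p'$ be their union.

Given $p$, put $p_\varnothing=p'$ and $p_{s\cat\xi}=(p_s\restr t)'$, where $t$ is the $\xi$th
immediate successor of $\stem(p_s)$ in $p_s$. Then $e(s)=\stem(p_s)$ defines an embedding
with $T_e\le p$ and $T_e\restr e(s)\le p_s$ for all $s$. By~\eqref{eq:next}, for each
$t\in T_e$ the condition $T_e\restr t$ decides $\dot x(|t|)$. Let $c(t)$ be the decided
value, and let $c$ vanish off $T_e$. Then $T_e$ forces $\dot x(n)=c(\dot g\restr n)$ for all
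$n$. Since $p$ was arbitrary, $G$ contains a condition of this kind.
\end{proof}

The next statement is \cite[Proposition~2.2]{Chen}. We prove it by interleaving $g$ with an
arbitrary real, as Schilhan does for Sacks forcing \cite[Theorem~5.1]{Schilhan}.

\begin{proposition}\label{prop:wide}
In $L[g]$, an ordinal-definable $X\subseteq\omega^\omega$ is either a subset of $L$ or
contains a Cantor set.
\end{proposition}
\begin{proof}
Suppose $x\in X\setminus L$, and take $c$ for $x$ from Lemma~\ref{lem:reading}. For a finite
or infinite sequence $t$ write $\bar c(t)=\langle c(t\restr n):n<|t|\rangle$, so that
$x=\bar c(g)$. Some $p\in G$ forces that $\bar c(\dot g)$ is nonconstructible and satisfies
the ordinal definition of $X$. Then $\bar c(h)\in X$ for every full generator $h\in[p]$.

Each $t\in p$ has two extensions in $p$ with incompatible $\bar c$-images. Otherwise
$p\restr t$ would force $\bar c(\dot g)$ to be the constructible real
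$\bigcup\{\bar c(s):s\in p\restr t\}$. So in $L$ we can choose, for each wide $u\in p$ and
each $\xi<\kappa$, two wide nodes $a(u,\xi,0)$ and $a(u,\xi,1)$ of $p$ that extend the
$\xi$th immediate successor of $u$ in $p$ and have incompatible $\bar c$-images. Fix a wide
$u_*\in p$. For $z\in2^\omega\cap L[g]$ define
\[
 u^z_0=u_*,\qquad u^z_{n+1}=a(u^z_n,g(n),z(n)),\qquad h_z=\bigcup_n u^z_n\in[p].
\]
The map $z\mapsto\bar c(h_z)$ is continuous, because $u^z_n$ has length at least $n$ and
depends only on $z\restr n$. It is injective by the choice of $a$. Its range is thus a Cantor
set, and it remains to see that each $h_z$ is a full generator.

Lemma~\ref{lem:reading} gives $d:\kappa^{<\omega}\to2$ in $L$ with $z(n)=d(g\restr n)$ for
all $n$. The equations $e(\varnothing)=u_*$ and $e(s\cat\xi)=a(e(s),\xi,d(s))$ define an
embedding, and $e(g\restr n)=u^z_n$ by induction on $n$. Now apply~\eqref{eq:generator}.
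\end{proof}

Since $L$ has only $\kappa$ reals and $\kappa$ is countable in $L[g]$, no uncountable set of
reals in $L[g]$ is a subset of $L$. Theorem~\ref{thm:main}(1) follows.

\section{Compact sets of collapse generics}\label{sec:levy}

From now on $\kappa$ is any infinite cardinal of $L$, and
$\PP=\Coll(\omega,\kappa)=\kappa^{<\omega}$, with $q\le p$ when $q\supseteq p$. Generic
filters are identified with the corresponding surjections $\omega\to\kappa$, and ``generic''
means $\PP$-generic over $L$. Fix a generic $g$.

\begin{theorem}\label{thm:collapse}
In $L[g]$, every Cantor set $K\subseteq\kappa^\omega$ consisting of generics has a point $y$
with $L[y]\ne L[g]$.
\end{theorem}

For $\kappa=\omega_1^L$ this is \cite[Theorem~3.1]{Chen}, and the case $\kappa=\omega$ is
treated in a remark there. We keep Chen's plan of constructing a name for a suitable point of
$K$, but the construction is different. We shrink $K$ through a sequence of clopen subsets,
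in the manner of the Jockusch--Soare basis theorems \cite{JS72}, and show that a point of the
intersection cannot predict how fast the sets shrink. The lemma that makes this possible
adapts the classical use of Zorn's lemma to restrict a continuous surjection of compact
spaces to an irreducible one, as in \cite{Gleason58}.

\subsection{Concentration in a cylinder}

In forcing statements, $N_s$ is interpreted in the extension.

\begin{lemma}\label{lem:concentrate}
Suppose $p\in\PP$ forces that $\dot C$ is a nonempty compact set of generics. There is
$v\in\PP$ such that for every $w\supseteq v$ in $\PP$, some $q\le p$ forces
\[
 \varnothing\ne\dot C\cap N_v\subseteq N_w .
\]
\end{lemma}
\begin{proof}
Write $N_D=\bigcup_{d\in D}N_d$. In $L$, consider the sets $D\subseteq\PP$ such that
\begin{equation}\label{eq:escape}
 p\forces\dot C\not\subseteq N_D .
\end{equation}
The empty set is one of them. If \eqref{eq:escape} fails for $D$, then by compactness some
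$q\le p$ forces $\dot C\subseteq N_F$ for a particular finite $F\subseteq D$. So
\eqref{eq:escape} is preserved by unions of chains, and Zorn's lemma gives a maximal $D$
satisfying it.

If $D$ were predense, $N_D$ would contain every generic, contrary to~\eqref{eq:escape}. Hence
some $v$ is incompatible with all members of $D$, and $N_v\cap N_D=\varnothing$. Let
$w\supseteq v$. Then $w\notin D$, so by maximality some $q\le p$ forces
$\dot C\subseteq N_D\cup N_w$. Therefore $q$ forces $\dot C\cap N_v\subseteq N_w$.
By~\eqref{eq:escape} it also forces that $\dot C$ meets $N_w$, and hence $N_v$.
\end{proof}

\subsection{Choosing the point}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Some initial segment of $g$ forces a name for $K$ to be a Cantor set of generics. Deleting
that segment from $g$ leaves a generic with the same extension. So we may assume that the
empty condition forces this of a name $\dot K$ for $K$.

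In $L$ we define names $\dot K_n$ for a decreasing sequence of nonempty relatively clopen
subsets of $\dot K$, starting with $\dot K_0=\dot K$. Given $\dot K_n$, apply
Lemma~\ref{lem:concentrate} to $\dot K_n$ and each $p\in\kappa^n$, obtaining a string $v_p$.
As $\kappa^n$ is a maximal antichain, there is a name $\dot K_{n+1}$ such that each
$p\in\kappa^n$ forces
\[
 \dot K_{n+1}=
 \begin{cases}
  \dot K_n\cap N_{v_p}&\text{if this set is nonempty,}\\
  \dot K_n&\text{otherwise.}
 \end{cases}
\]
By compactness there is a name $\dot y$ for a point of $\bigcap_n\dot K_n$. Since $\dot K$
has no isolated points, each $\dot K_{n+1}$ is forced to have more than one point. Let
$\dot\ell$ name the real whose $n$th value is the length of the longest initial segment
shared by all points of $\dot K_{n+1}$. Let $y$ and $\ell$ be the interpretations of $\dot y$
and $\dot\ell$ by $g$. We claim that $\ell\notin L[y]$, which proves the theorem.

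Suppose $\ell\in L[y]$. Since $y$ is generic, $\ell=\tau^y$ for a $\PP$-name $\tau\in L$ for
an element of $\omega^\omega$, where $\tau^y$ denotes the interpretation of $\tau$ by $y$.
Take $p$ forcing $\dot\ell=\tau^{\dot y}$, and let $n=|p|$. Choose $w\supseteq v_p$ and
$k<\omega$ with $w\forces\tau(n)=k$, and lengthen $w$ so that $|w|>k$. By the choice of
$v_p$, some $q\le p$ forces $\dot K_{n+1}\subseteq N_w$. Then $q$ forces that $\dot y$ is a
generic extending $w$, and so
\[
 q\forces\ \tau^{\dot y}(n)=k<|w|\le\dot\ell(n).
\]
This contradicts the choice of $p$.
\end{proof}

We finish as in \cite[Corollary~3.4]{Chen}, using the coding $R$ so that $\kappa$ can be
arbitrary.

\begin{corollary}\label{cor:fails}
For every infinite cardinal $\kappa$ of $L$, the $\Coll(\omega,\kappa)$-generic extension of
$L$ does not satisfy $\PK$.
\end{corollary}
\begin{proof}
Work in $V=L[g]$. The set
\[
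 A=\{R(h):h\in\kappa^\omega\text{ is generic and }V=L[h]\}
\]
is definable from $\kappa$. If $\rho\in L$ is a permutation of $\kappa$, then $\rho\circ g$
is a full generator. As $g$ is onto and $R$ is injective on surjections, different $\rho$
give different elements $R(\rho\circ g)$ of $A$. In $L$ there are at least $\kappa^+$ such
permutations, and $\PP$ preserves $(\kappa^+)^L$ because it has size $\kappa$. So $A$ is
uncountable.

Suppose that $A$ contains a Cantor set $C$, and let $B$ be the set of surjections
$h:\omega\to\kappa$ with $R(h)\in C$. Since $\kappa$ is now countable, $\kappa^\omega$ is
Polish and $B$ is a $G_\delta$ subset of it. The map $R$ is a bijection from $B$ onto $C$,
and every member of $B$ is a full generator. An uncountable Borel subset of a Polish space
contains a Cantor set \cite[Theorem~13.6]{Kechris}. So $B$ contains one, which
Theorem~\ref{thm:collapse} rules out.
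\end{proof}

Taking $\kappa=\omega_1^L$ gives Theorem~\ref{thm:main}(2).

\begin{remark}
For $\kappa=\omega$ the forcing $\PP$ is Cohen forcing. The ordinal-definable set $A$ is
nonempty, has no constructible element, and has no perfect subset. Hence the
Mansfield--Solovay property $\mathrm{MS}(\mathrm{OD})$ fails after adding one Cohen real to
$L$. This recovers Chen's answer \cite{Chen} to a question of Schilhan \cite{Schilhan}. The
proofs of Lemma~\ref{lem:concentrate} and Theorem~\ref{thm:collapse} use no special property
of $L$, so both statements hold over any ground model of $\mathsf{ZFC}$.
\end{remark}

\section{AI Disclosure}
This note was written by an AI system, starting from \cite{Chen}. Its proofs have not been
refereed or formally verified.

\end{document}
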